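\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\title{Limits of Split Bundles and of Complete Intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\cE}{{\mathcal E}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cI}{{\mathcal I}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\RR}{{\mathbb R}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\newcommand{\head}[1]{\bigskip\noindent{\bf #1}}
\newcommand{\pf}{\bigskip\noindent{\em Proof.} }

\begin{document}

\maketitle

\begin{abstract}
Let $X=X_1\times X_2$ be a product of complex projective manifolds, with $\dim
X\ge 3$. Let $A,B$ be line bundles such that $A\otimes B^{-1}$ is the exterior
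product of an ample and an anti-ample bundle. We show that every vector bundle
that is a limit of $A\oplus B$ is isomorphic to $A\oplus B$. This gives a
positive answer, for these varieties and types, to the question of Peskine and
Koll\'ar on smooth limits of complete intersections. We prove similar results on
abelian varieties, in higher rank, and for tautological bundles on
Grassmannians. As an application we show that topologically isomorphic bundles
on a rational homogeneous variety need not be deformation equivalent. This
happens already in rank two on $\PP^1\times\PP^2$.
\end{abstract}

\setcounter{section}{-1}
\section{Introduction}

The isomorphism type of a vector bundle can jump at a single point of a family.
On curves and surfaces such jumps are plentiful. Str\o mme \cite{S} studied them
on $\PP^2$, where there are enough of them to connect every topologically split
bundle of rank two to the split one (see also \cite{AKW}).

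In dimension three and higher, two basic questions have remained open. The
first, asked by Peskine and Koll\'ar for curves in $\PP^3$, is whether a smooth
limit of complete intersections is a complete intersection. By the Serre
construction, this is a question about limits of split bundles of rank two. Mohan
Kumar \cite{Ku} gave counterexamples in positive characteristic. For
characteristic zero, see the discussion by Ellia and Hartshorne \cite{EH}. The
second question is whether topologically isomorphic bundles are deformation
equivalent (see \cite{S}, \cite{Ba}, \cite{AKW} for projective spaces). On an
arbitrary variety, Chern classes modulo algebraic equivalence can obstruct this.
On a rational homogeneous variety they cannot, and we know of no earlier
obstruction there.

In this paper we answer the second question in the negative for rational
homogeneous varieties, by proving cases of the first. We work on varieties that
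are locally products. The Atiyah class of a bundle then breaks into pieces, one
for each factor, and these pieces commute. Applied to a family of bundles, the
Cayley--Hamilton theorem gives a linear equation for the class of the divisor
along which a line subbundle degenerates. Under a sign condition, no nonzero
effective divisor satisfies this equation.

Theorem $(4.1)$ says that, under this condition, having a line subbundle of a
given class is a closed property of rank two bundles in dimension at least three.
It follows that limits of split bundles are split $(4.2)$. Theorem $(4.3)$ is a
version for bundles of any rank. We deduce that smooth limits of complete
intersections of the corresponding types are complete intersections, with no
bound on the degrees $(5.1)$. On $\PP^1\times\PP^2$ we exhibit a bundle that is
topologically split but not deformation equivalent to the split bundle $(5.3)$.
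On the Grassmannian of lines in $\PP^N$, $N\ge4$, and on all sufficiently large
Grassmannians of any fixed rank, the tautological bundle is alone in its
deformation class $(6.1)$.

The commutation relation we use is a case of the cohomological Bianchi identity
of Kapranov \cite{Ka}. Ramadoss \cite{R} used Kapranov's refinements of the Chern
classes to rule out certain morphisms of Grassmannians, and Beauville \cite{Be}
used Atiyah classes to study split tangent bundles. Our contribution is the
application to degenerations. We do not settle the original question on $\PP^3$;
Remark $(4.4)$ explains where the method stops.

Sections 1 and 2 collect definitions and elementary facts. The relations among
Chern classes are derived in Section 3, and the main theorems in Section 4. The
last two sections treat products and Grassmannians.

\section{Limits of vector bundles}

We work over $\CC$. Throughout, $X$ is a smooth connected projective variety of
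dimension $n$. A {\em family} of bundles over a scheme $S$ of finite type is a
vector bundle $\cE$ on $S\times X$. Its members are the bundles $\cE_s$, for
closed points $s\in S$. A subbundle always has locally free quotient.

\head{Definition.} A vector bundle $E_0$ is a {\em limit} of $E$ if there are a
family $\cE$ over a smooth connected curve $T$ and a point $0\in T$ such that
$\cE_0\cong E_0$ and $\cE_t\cong E$ for all $t\ne0$. {\em Deformation
equivalence} is the equivalence relation generated by being members of one family
over a connected base.

\head{Proposition 1.1.} {\em Suppose $H^1(\End E)=0$ and every limit of $E$ is
isomorphic to $E$. Then every bundle deformation equivalent to $E$ is isomorphic
to $E$.}

\pf Given a family $\cE$ over $S$, let $U$ be the set of $s$ with $\cE_s\cong E$.
It is the image of the scheme of isomorphisms from $E$ to the members of the
family. That scheme is smooth over $S$, because the obstructions to lifting an
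isomorphism lie in $H^1(\End E)$. So $U$ is open. Any point of its closure can be
reached along a curve from $U$, so $U$ is also closed.

\head{Example 1.2.} On a curve or a surface, every bundle $E$ of rank two has a
limit not isomorphic to $E$ (compare \cite{S}). Let $M=\det E$, let $L$ be
sufficiently ample, and choose $\sigma\in H^0(E\otimes L)$ and $f\in H^0(L^2\otimes
M)$ without common zeros. On ${\mathbb A}^1\times X$ consider the monad
\[
L^{-1}\xrightarrow{(\sigma,\,t,\,f)} E\oplus L^{-1}\oplus(L\otimes M)
\xrightarrow{(\sigma\wedge\cdot\,,\,f,\,-t)} L\otimes M .
\]
For $t\neq0$ its cohomology is $E$. For $t=0$ the third summand gives a nonzero
map from $L\otimes M$ to the cohomology, whereas $\Hom(L\otimes M,E)=0$.

\bigskip
We recall the Serre construction (see \cite[\S1]{H}). Let $Z$ be a local complete
intersection of codimension two in a smooth variety $W$, with normal bundle
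$N_Z$, and let $M$ be a line bundle on $W$. There is an exact sequence
\[
0\to H^1(M^{-1})\to\Ext^1(\cI_Z\otimes M,\cO_W)\to H^0(\det N_Z\otimes M^{-1})\to
H^2(M^{-1}).
\]
If the class of an extension $0\to\cO_W\to E\to\cI_Z\otimes M\to0$ maps to a
nowhere vanishing section, then $E$ is a vector bundle, and $Z$ is the zero scheme
of the section $\cO_W\to E$.

\head{Proposition 1.3.} {\em Let $n\ge3$, and let $E$ be a rank two bundle with
ample determinant, all of whose limits are isomorphic to $E$. Let $Z\subseteq
T\times X$ be a closed subscheme, smooth over a smooth curve $T$, with connected
fibers of codimension two. If $Z_t$ is the zero scheme of a section of $E$ for
all $t\ne0$, then so is $Z_0$.}

\pf Let $M=\det E$. The line bundle $\det N_Z\otimes M^{-1}$ is trivial on $Z_t$
for $t\neq0$. The fibers are integral, so by the seesaw theorem it comes from $T$.
After shrinking $T$ to an affine neighborhood of $0$, it is trivial. By Kodaira
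vanishing, $H^1(M^{-1})=H^2(M^{-1})=0$ on $X$, and hence on $T\times X$. So there
is a bundle $\cE$ with
\[
0\to\cO\to\cE\to\cI_Z\otimes M\to0 .
\]
By flatness this restricts to an extension of $\cI_{Z_t}\otimes M$ by $\cO_X$ for
each $t$. That extension is not split, and $\Ext^1(\cI_{Z_t}\otimes M,\cO_X)$ has
dimension one. For $t\neq0$ the Koszul complex gives another non-split extension,
with middle term $E$, so $\cE_t\cong E$. Hence $\cE_0\cong E$, and this bundle has
a section with zero scheme $Z_0$.

\section{Local products}

\noindent{\bf Definition.} A {\em local product structure} on $X$ consists of a
decomposition $T_X=T_1\oplus\dots\oplus T_s$ into holomorphic subbundles of ranks
$d_j\ge1$, and a K\"ahler form $\omega=\omega_1+\dots+\omega_s$, with the
following property. The manifold $X$ is covered by analytic charts
$U_1\times\dots\times U_s$ in which $T_j$ is the tangent bundle of the $j$-th
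factor and $\omega_j$ is the pullback of a K\"ahler form on $U_j$.

\bigskip
Each $\omega_j$ is a closed semipositive form on $X$, and we use the same letter
for its class. Let $\Omega_j=T_j^\vee$. For $u\in{\mathbb N}^s$ put
\[
\Omega^{u}=\Lambda^{u_1}\Omega_1\otimes\dots\otimes\Lambda^{u_s}\Omega_s,\qquad
\omega^{[u]}=\omega_1^{u_1}\cdots\omega_s^{u_s}.
\]
Then $\Omega_X^p=\bigoplus_{|u|=p}\Omega^u$. We say that a $(0,q)$-form with
values in $\Omega^u$, or a class in $H^q(\Omega^u)\subseteq H^{|u|,q}(X)$, has {\em
weight} $u$. Thus the weight records only the holomorphic differentials. Weights
add under products, and a class of weight $u$ is zero unless $u_j\le d_j$ for all
$j$.

Write $d=(d_1,\dots,d_s)$, and let $e_1,\dots,e_s$ be the unit vectors. A class
$\eta\in H^{1,1}(X)$ is a sum of classes $\eta_j$ of weight $e_j$. The class
$\omega_j$ has weight $e_j$.

\head{Definition.} The {\em partial degrees} of $\eta\in H^{1,1}(X)$ are
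\[
\deg_j\eta=\frac{\int_X\eta\,\omega^{[d-e_j]}}{\int_X\omega^{[d]}}
=\frac{\int_X\eta_j\,\omega^{[d-e_j]}}{\int_X\omega^{[d]}},
\]
and its {\em degree} is $\deg\eta=\sum d_j\deg_j\eta$. The degree of a bundle is
that of its first Chern class.

\bigskip
Note that $\deg_j\omega_k=\delta_{jk}$.

\head{Lemma 2.1.} {\em If $D$ is a nonzero effective divisor, then $\deg_jD\ge0$
for all $j$, and $\deg D>0$.}

\pf The first statement holds because the $\omega_k$ are semipositive. Expanding
$\omega^{n-1}$ shows that $\deg D$ is a positive multiple of $\int_D\omega^{n-1}$.

\head{Definition.} A class $\xi\in H^2(X,\RR)$ is {\em mixed} if
$\xi=\omega_1-\omega_2$ for some local product structure with two factors. A line
bundle is mixed if its first Chern class is.

\bigskip
If $\xi$ is mixed, so is $-\xi$. A mixed class has a negative partial degree. So it
is not zero, and by $(2.1)$ a mixed line bundle has no nonzero sections.

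\head{Examples 2.2.} If $X=X_1\times X_2$ with $\dim X_i>0$, and $L_i$ is ample on
$X_i$, then $L_1\boxtimes L_2^{-1}$ is mixed.

If $X=V/\Lambda$ is an abelian variety, then any line bundle whose Hermitian form
is nondegenerate and indefinite is mixed. Indeed, write $V$ as the orthogonal sum
of a positive and a negative subspace, and take constant forms. Here $X$ may be
simple.

\section{Relations among Chern classes}

Let $T$ be a smooth connected projective curve, let $X$ have a local product
structure, and let $Y=T\times X$. We give $Y$ the local product structure in which
$T$ is an additional factor, with index $0$. Classes on $X$ are identified with
their pullbacks to $Y$. The class $\tau$ of a fiber $t\times X$ has weight $e_0$,
and $\int_Y\tau\gamma=\int_X\gamma|_{t\times X}$ for every class $\gamma$.

Let $\cE$ be a bundle of rank $r$ on $Y$. Consider the Dolbeault algebras
\[
H=\bigoplus_pH^p(Y,\Omega_Y^p),\qquad R=\bigoplus_pH^p(Y,\Omega_Y^p\otimes\End\cE).
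\]
The ring $H$ is commutative, $R$ is an associative $H$-algebra, and the trace
$\tr:R\to H$ is $H$-linear. Choose a Hermitian metric on $\cE$, and let $\Theta$ be
the curvature of its Chern connection. The class $\theta\in R$ of
$\frac{\sqrt{-1}}{2\pi}\Theta$ is the Atiyah class \cite{A}, normalized so that
$\ch\cE=\tr\exp\theta$. Write
\[
\Theta=\Theta_0+\dots+\Theta_s,\qquad\theta=\theta_0+\dots+\theta_s
\]
for the decompositions by weight.

\head{Lemma 3.1} (cf.\ \cite{Ka}). {\em The elements $\theta_0,\dots,\theta_s$ of
$R$ commute.}

\pf Let $\nabla'+\bar\partial$ be the connection on forms with values in
$\End\cE$. In a product chart one sees that $\bar\partial$ preserves weights, and
that $\nabla'=\sum\nabla_j$, where $\nabla_j$ raises the weight by $e_j$. Weights
are globally defined, so the $\nabla_j$ are too. Separating weights in the
identities $\bar\partial\Theta=0$ and
$\nabla'\bar\partial+\bar\partial\nabla'=[\Theta,\cdot\,]$, we obtain
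\[
\bar\partial\Theta_j=0,\qquad
\nabla_j\bar\partial+\bar\partial\nabla_j=[\Theta_j,\cdot\,].
\]
Hence $\Theta_j\wedge\Theta_k-\Theta_k\wedge\Theta_j=\bar\partial(\nabla_j\Theta_k)$.

\bigskip
Locally the $\Theta_j$ are matrices over the commutative ring of forms of even
degree, so they satisfy all the identities of $r\times r$ matrices. We first use
this in rank two. Let $\Delta=c_1(\cE)^2-4c_2(\cE)$, a class that does not change
when $\cE$ is twisted by a line bundle. It has a unique expression
$\Delta=\sum_{j,k}\Delta_{jk}$, summed over ordered pairs, with
$\Delta_{jk}=\Delta_{kj}$ of weight $e_j+e_k$.

\head{Proposition 3.2.} {\em If $\cE$ has rank two, the product
$\Delta_{ij}\Delta_{kl}$ is symmetric in all four indices.}

\pf Put $\varphi_j=2\theta_j-\tr\theta_j$. These elements commute by $(3.1)$, and
are represented by traceless matrices of forms. With $\varphi=\sum\varphi_j$ we
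have
\[
\tfrac12\tr\varphi^2=2\tr\theta^2-(\tr\theta)^2=\Delta,
\]
so $\Delta_{jk}=\frac12\tr(\varphi_j\varphi_k)$. Traceless $2\times2$ matrices $P,Q$
over a commutative ring satisfy $PQ+QP=\tr(PQ)\cdot1$. Since $\varphi_j$ and
$\varphi_k$ commute, this gives $\varphi_j\varphi_k=\Delta_{jk}\cdot1$ in $R$.
Therefore
\[
\Delta_{ij}\Delta_{kl}=\tfrac12\tr(\varphi_i\varphi_j\varphi_k\varphi_l),
\]
and the right side is symmetric.

\bigskip
In higher rank we need larger factors.

\head{Proposition 3.3.} {\em Let $r\ge2$, and assume $d_j\ge2r-1$ for
$j=1,\dots,s$. Let $\lambda_1,\dots,\lambda_r$ be distinct real linear
combinations of $\omega_1,\dots,\omega_s$, all of the same degree $\kappa$. Suppose
that}
\[
\ch\cE=\sum_{i=1}^r\exp\lambda_i-\tau\ch Q
\]
{\em for some vector bundle $Q$ on $X$. Then $\deg Q=\kappa\operatorname{rank}Q$.}

\pf Write $\lambda_i=\sum_ja_{ij}\omega_j$, so that $\sum_jd_ja_{ij}=\kappa$ for
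each $i$. Throughout the proof $j$ runs from $1$ to $s$. By $(3.1)$, the part of
$\ch\cE$ of weight $(u_0,\dots,u_s)$ is
\[
\tr(\theta_0^{u_0}\cdots\theta_s^{u_s})/u_0!\cdots u_s!\,.
\]
With $\rho=\operatorname{rank}Q$ and $\eta=c_1(Q)$, the weights $e_0$ and $e_0+e_j$
give
\begin{equation}
\tr\theta_0=-\rho\,\tau,\qquad\tr(\theta_0\theta_j)=-\tau\,\eta_j.
\end{equation}
The weights with $u_0=0$ give, for all $z\in\CC^s$ and $m\ge1$,
\[
\tr\Bigl(\sum_jz_j\theta_j\Bigr)^m=\sum_i\Bigl(\sum_jz_ja_{ij}\omega_j\Bigr)^m .
\]
By Newton's formulas, these traces determine the classes of the coefficients of the
characteristic polynomial of $\frac{\sqrt{-1}}{2\pi}\sum z_j\Theta_j$. The
Cayley--Hamilton theorem now yields
\begin{equation}
\prod_{i=1}^r\ \sum_jz_j(\theta_j-a_{ij}\omega_j)=0\quad\mbox{in }R.
\end{equation}

Take variables $x_j,w_j$, and define polynomials $g_u$, for $|u|=r$, by
\[
\prod_{i=1}^r\ \sum_jz_j(x_j-a_{ij}w_j)=\sum_uz^ug_u(x,w).
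\]
Then $g_u$ is homogeneous of degree $u_j$ in the pair $(x_j,w_j)$, and
$g_u(\theta,\omega)=0$ by $(2)$.

Choose $c\in\RR^s$ so that the numbers $y_i=\sum_jc_ja_{ij}$ are distinct, and put
\[
y=\sum_jc_jx_j,\qquad\ell=\sum_jd_jx_j-\kappa,\qquad\chi(y)=\prod_i(y-y_i).
\]
If we set all $w_j=1$ and $z=c+\varepsilon d$, the product defining the $g_u$
becomes $\chi(y+\varepsilon\ell)$. So $\chi(y)$ and $\ell\chi'(y)$ are linear
combinations of the $g_u(x,1)$. As $\chi$ has simple roots, we can write
$1=U\chi+V\chi'$ with $\deg U\le r-2$ and $\deg V\le r-1$. Multiplying by $\ell$
gives
\[
\ell=\sum_uP_u(x)\,g_u(x,1),\qquad\deg P_u\le r-1 .
\]
Replace each $x_j$ by $x_j/w_j$ and multiply by $w^d$. The result is
\[
\sum_jd_jx_jw^{d-e_j}-\kappa w^d=\sum_uw^{d-u}P_u(x/w)\,g_u(x,w).
\]
Here $w^{d-u}P_u(x/w)$ is a polynomial, because $d_j-u_j\ge r-1$. We may therefore
substitute the commuting elements $\theta_j,\omega_j$, and find
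\[
\sum_jd_j\,\theta_j\,\omega^{[d-e_j]}=\kappa\,\omega^{[d]}\quad\mbox{in }R.
\]
Multiply by $\theta_0$, take the trace, and integrate over $Y$. By $(1)$ we get
$\sum d_j\deg_j\eta=\kappa\rho$, as required.

\section{The main theorems}

\noindent{\bf Theorem 4.1.} {\em Let $\dim X\ge3$, and let $\alpha,\beta\in
H^2(X,\RR)$ be classes whose difference is mixed. Let $\cE$ be a family of rank two
bundles on $X$ with first Chern class $\alpha+\beta$, over a scheme $S$. Then the
set of $s\in S$ for which $\cE_s$ has a line subbundle of class $\alpha$ is
closed.}

\pf Call this set $\Sigma$. The quotients of the $\cE_s$ that are line bundles of
class $\beta$ all have the same Hilbert polynomial, and they form an open subscheme
$S'$ of the corresponding relative Quot scheme. So $\Sigma$, the image of $S'$, is
constructible. Let $s_0$ be a point of its closure. There are a smooth projective
curve $T$, an open neighborhood $T'$ of a point $0\in T$, and a morphism $T'\to S$
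sending $0$ to $s_0$, whose restriction to $T^\circ=T'\setminus0$ lifts to $S'$.
Pulling back, we have a bundle $\cE$ on $T'\times X$ and an exact sequence
\[
0\to\cA\to\cE\to\cB\to0
\]
on $T^\circ\times X$, where $\cA$ and $\cB$ are line bundles.

We first complete the family. Extend $\cA$ and $\cB$ to line bundles on $Y=T\times
X$. After shrinking $T'$, we may assume that $T^\circ$ is the set where a regular
function $f$ on the affine curve $T\setminus0$ is nonzero. Then
\[
H^1(T^\circ\times X,\cA\otimes\cB^{-1})=H^1((T\setminus0)\times
X,\cA\otimes\cB^{-1})_f .
\]
Multiplying the extension class by a power of $f$ does not change the middle term,
so we may assume that the sequence extends over $T\setminus0$. Gluing gives a
bundle on $Y$, still called $\cE$. Its member at $0$ is unchanged, and it has $\cA$
as a subbundle away from $0\times X$.

Twist $\cA$ by a suitable multiple of the divisor $0\times X$. Then the inclusion
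becomes a regular section of $\cE\otimes\cA^{-1}$ that does not vanish identically
on $0\times X$. Its zero scheme is supported on a proper closed subset of $0\times
X$, so it is empty or of pure codimension two in $Y$. Its cycle is $0\times D$ for
an effective divisor $D$ on $X$, and $c_2(\cE\otimes\cA^{-1})=\tau D$. It is enough
to show $D=0$, for then $\cA_0$ is a subbundle of $\cE_0$ of class $\alpha$.

Choose a local product structure with $\beta-\alpha=\omega_1-\omega_2$, and let
$\xi=c_1(\cE\otimes\cA^{-1})=\xi_0+\xi_1+\xi_2$. On a fiber $t\times X$, the classes
$\xi_1$ and $\xi_2$ restrict to $\omega_1$ and $-\omega_2$. We have
$\Delta=\xi^2-4\tau D$, so for $j,k\in\{1,2\}$,
\[
\Delta_{0j}=\xi_0\xi_j-2\tau D_j,\qquad\Delta_{jk}=\xi_j\xi_k .
\]
By $(3.2)$, $\Delta_{01}\Delta_{2k}=\Delta_{02}\Delta_{1k}$. This says
\[
\tau\,(D_1\xi_2-D_2\xi_1)\,\xi_k=0 .
\]
Since $\dim X\ge3$, we can choose $k$ with $d_k\ge2$. Multiplying by
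$\omega^{[d-e_1-e_2-e_k]}$ and integrating over $Y$, we find
\[
\int_X(D_1\omega_2+D_2\omega_1)\,\omega^{[d-e_1-e_2]}=0,
\]
that is, $\deg_1D+\deg_2D=0$. By $(2.1)$ this forces $D=0$.

\head{Corollary 4.2.} {\em Let $\dim X\ge3$, and let $A,B$ be line bundles with
$A\otimes B^{-1}$ mixed. Then every limit of $A\oplus B$ is isomorphic to $A\oplus
B$.}

\pf Let $E_0$ be a limit. Applying $(4.1)$ twice, we find line subbundles
$A_0,B_0\subseteq E_0$ with the same real classes as $A,B$. These classes are
different, so the two subbundles are distinct, and the map $B_0\to E_0/A_0$ is not
zero. Its source and target have the same class, so it vanishes nowhere. Thus
$E_0=A_0\oplus B_0$.

By semicontinuity $\Hom(A,E_0)\ne0$, while $\Hom(A,B_0)=0$ because $A^{-1}\otimes
B_0$ is mixed. So there is a nonzero map $A\to A_0$, which must be an isomorphism.
In the same way $B\cong B_0$.

\head{Theorem 4.3.} {\em Let $r\geq 2$, and let $X$ have a local product structure
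with all $d_j\ge2r-1$. Let $L_1,\dots,L_r$ be line bundles of the same degree,
whose classes are distinct real linear combinations of $\omega_1,\dots,\omega_s$.
Then every limit of $E=L_1\oplus\dots\oplus L_r$ is isomorphic to $E$.}

\pf Let $\cE$ be a family over a curve with $\cE_t\cong E$ for $t\ne0$. The scheme
of isomorphisms from $E$ to the $\cE_t$ is of finite type and dominates the curve.
So after a finite base change, $\cE$ is isomorphic to the constant family on a
punctured neighborhood of $0$. Gluing it to the constant family, we may assume that
the base $T$ is projective and that $\cE=p^*E$ away from $0\times X$, where
$p:T\times X\to X$ is the projection. After twisting by a negative multiple of
$0\times X$ we have $\cE\subseteq p^*E$.

Let $t$ be a local parameter at $0$. The sheaf $p^*E/\cE$ is killed by some power
$t^m$, and has projective dimension at most one. Hence it is Cohen--Macaulay and
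finite over $X$, and $Q=p_*(p^*E/\cE)$ is a vector bundle. It fits in an exact
sequence
\[
0\to K\to E\otimes\CC[t]/(t^m)\to Q\to0 .
\]
Filter $p^*E/\cE$ by powers of $t$. The normal bundle of $0\times X$ is trivial, so
Riemann--Roch gives
\[
\ch\cE=\ch E-\tau\ch Q .
\]
By $(3.3)$, $\deg Q=\kappa\operatorname{rank}Q$, where $\kappa$ is the common degree
of the $L_i$.

The middle term of the sequence is a direct sum of line bundles of degree $\kappa$.
Choose some of these summands so that their sum $E'$ maps isomorphically to $Q$ at
the generic point. The determinant of $E'\to Q$ is a nonzero section of a line
bundle of degree zero, so by $(2.1)$ it vanishes nowhere. Thus the sequence splits,
and $K$ is the image of an endomorphism of the middle term.

For $i\ne k$ the bundles $L_i,L_k$ have equal degree and are not isomorphic, so
$\Hom(L_i,L_k)=0$. Therefore $K=\bigoplus L_i\otimes K_i$ for subspaces
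$K_i\subseteq\CC[t]/(t^m)$. Since $K$ is stable under $t$, each $K_i$ is an ideal
$(t^{m_i})$. So near $0\times X$ we have $\cE=\bigoplus t^{m_i}p^*L_i$, and
$\cE_0\cong E$.

\head{Remark 4.4.} By $(1.2)$, the bound $\dim X\ge3$ in $(4.2)$ is sharp. The sign
condition cannot be dropped either: pulling back $(1.2)$ from $\PP^2$, we see that
$\cO\oplus\cO(0,b)$ has limits other than itself on $\PP^1\times\PP^2$.

When $\beta-\alpha=\omega_1+\omega_2$, the computation in $(4.1)$ gives only
$\deg_1D=\deg_2D$, and effective divisors can satisfy this. A family on $\PP^3$ of
type $\cO(a)\oplus\cO(b)$, with $a<b$, falls in this case when pulled back to
$\PP^1\times\PP^2$ by a finite map. So our method says nothing about $\PP^3$.

\section{Applications I: Products and abelian varieties}

\noindent{\bf Theorem 5.1.} {\em Let $\dim X\ge3$, and let $A,B$ be ample line
bundles with $A\otimes B^{-1}$ mixed. Let $Z\subseteq T\times X$ be a closed
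subscheme, smooth over a smooth connected curve $T$, with fibers of codimension two.
If $Z_t$ is the complete intersection of a divisor in $|A|$ and a divisor in $|B|$
for all $t\ne0$, then so is $Z_0$.}

\pf For $t\ne0$, the scheme $Z_t$ is a positive-dimensional complete intersection of
ample divisors, so it is connected. Hence $Z_0$ is connected too. Now apply $(1.3)$
and $(4.2)$ to $E=A\oplus B$.

\head{Example 5.2.} The theorem applies to complete intersections in
$\PP^l\times\PP^m$, with $l,m\geq 1$ and $l+m\ge3$, of two hypersurfaces of positive
bidegrees $(a,b)$ and $(a',b')$, whenever $(a-a')(b-b')<0$. In particular it
applies to curves of these types in $\PP^1\times\PP^2$. By $(2.2)$ it also applies
on any abelian variety of dimension at least three, whenever $A\otimes B^{-1}$ is
nondegenerate and neither it nor its inverse is ample.

\bigskip
Next we compare topological type with deformation type.

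\head{Theorem 5.3.} {\em Let $X=\PP^1\times\PP^2$, and let $F_b=\cO\oplus\cO(-1,b)$
with $b\ge1$.}
\begin{itemize}
\item[a)] {\em Every bundle deformation equivalent to $F_b$ is isomorphic to
$F_b$.}
\item[b)] {\em If $b$ is even, there is an algebraic vector bundle on $X$ that is
topologically isomorphic to $F_b$, but is not deformation equivalent to it.}
\end{itemize}

\pf a) By the K\"unneth formula, $H^1$ vanishes for $\cO$, $\cO(-1,b)$ and
$\cO(1,-b)$. So $H^1(\End F_b)=0$. Since $\cO(-1,b)$ is mixed, the result follows
from $(4.2)$ and $(1.1)$.

b) We use Ferrand's doubling construction \cite{F}, a standard way to produce rank
two bundles with given Chern classes on threefolds (cf.\ \cite{BP}). Write $b=2c$,
and let $h_1,h_2$ be the hyperplane classes of the two factors. A line $\ell$ in a
fiber of $X\to\PP^1$ has class $h_1h_2$ and conormal bundle
$\cO_\ell\oplus\cO_\ell(-1)$. Two binary forms of degrees $c+1$ and $c+2$ without
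common zeros give a surjection $\cI_\ell\to\cO_\ell(c+1)$. Its kernel is the ideal
of a double line $\ell'$, which is a local complete intersection. There are exact
sequences
\[
0\to\cO_\ell(c+1)\to\cO_{\ell'}\to\cO_\ell\to0,
\]
\[
0\to\cO_\ell(2c+2)\to\cI_{\ell'}\otimes\cO_\ell\to\cO_\ell(-c-2)\to0 .
\]
The first shows that $\Pic\ell'\to\Pic\ell$ is an isomorphism. The second shows that
$\det N_{\ell'}$ has degree $-c$ on $\ell$.

Let $Z$ be the union of $c$ such double lines, supported in different fibers. Then
$\det N_Z\cong\cO_Z(-3,-c)$, and $H^2(X,\cO(3,c))=0$. Applying the Serre construction
and twisting by $\cO(1,c)$, we obtain a bundle $G$ with
\[
0\to\cO(1,c)\to G\to\cI_Z(-2,0)\to0 .
\]
Its Chern classes are
\[
c_1(G)=-h_1+ch_2,\qquad c_2(G)=2c\,h_1h_2-2h_1(h_1+ch_2)=0 .
\]

The manifold $X$ has a cell decomposition with cells of even dimension only. Since
$c_2(G)=0$, the sphere bundle of $G$ has a continuous section over the $4$-skeleton.
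The only obstruction to extending it lies in
\[
H^6(X,\pi_5(S^3))=H^6(X,{\mathbb Z}/2).
\]
Let $f:X\to X$ be the identity on $\PP^1$ times the map that squares the coordinates
of $\PP^2$. It has degree $4$, so $f^*$ kills this group. Therefore $f^*G$ has a
nowhere vanishing continuous section. Its determinant is $\cO(-1,b)$, so it is
topologically isomorphic to $F_b$.

On the other hand, $f^*G$ receives a nonzero map from $\cO(1,b)$, and $F_b$ does not.
So they are not isomorphic, and by a) they are not deformation equivalent.

\head{Remark 5.4.} The two bundles in b) have the same Chern classes in the Chow
ring and the same class in $K_0(X)$, since both groups embed in the rational
cohomology of $X$. Pulling back to $X\times\PP^m$ gives examples on rational
homogeneous varieties of every dimension at least three, because a deformation
equivalence there would restrict to one on $X$.

\section{Applications II: Grassmannians}

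A Grassmannian is not locally a product. However, it is covered by products of
projective spaces on which the tautological bundle splits, and this is enough.

\head{Theorem 6.1.} {\em Let $G$ be the Grassmannian of $r$-dimensional subspaces of
a vector space $V$, and let $U$ be its tautological subbundle. Assume either $r=2$
and $\dim V\ge5$, or $r\ge3$ and $\dim V\ge2r^2$. Then every limit of $U$, and every
bundle deformation equivalent to $U$, is isomorphic to $U$.}

\pf Consider decompositions $V=V_1\oplus\dots\oplus V_r$, with all $\dim V_j\ge2$ if
$r=2$, and all $\dim V_j\ge2r$ if $r\ge3$. Each gives a subvariety
\[
P=\PP(V_1)\times\dots\times\PP(V_r)\subseteq G,
\]
whose points are the sums of one line in each $V_j$. Every point of $G$ lies on such
a $P$. We have $U|_P=\bigoplus\cO(-h_j)$, where $h_j$ is the hyperplane class of the
$j$-th factor. If we put $d_j=\dim\PP(V_j)$ and take $\omega_j$ of class $d_jh_j$,
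then all these summands have degree $-1$.

Let $E_0$ be a limit of $U$. By $(4.2)$ if $r=2$, and by $(4.3)$ otherwise,
$E_0|_P\cong U|_P$ for every $P$. By semicontinuity there is a nonzero map $\phi:U\to
E_0$. Choose $P$ through a point where $\phi$ has its maximal rank. There are no
nonzero maps between different summands $\cO(-h_j)$, so $\phi|_P$ is a constant
diagonal matrix. Hence $\phi$ has its maximal rank at all points of $P$, and its
kernel $K$ is a subbundle near $P$, with
\[
K|_P=\bigoplus_{j\in J}\cO(-h_j)
\]
for a proper subset $J\subset\{1,\dots,r\}$. The determinant of the sheaf $K$ is a
power of $\cO_G(1)$, so its restriction to $P$ is a multiple of $h_1+\dots+h_r$. Thus
$J$ is empty and $\phi$ is injective. Since $\Pic G={\mathbb Z}$, the bundles $U$ and
$E_0$ have the same determinant, so $\phi$ is an isomorphism.

Finally, $H^1(\End U)=0$ by Bott's theorem, and the second statement follows from
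$(1.1)$.

\head{Corollary 6.2.} {\em Let $G$ be the Grassmannian of lines in $\PP^N$, with
$N\ge4$, and let $m\ge0$. Let $Z\subseteq T\times G$ be a closed subscheme, smooth
over a smooth curve $T$, with connected fibers of codimension two. If $Z_t$ is the
zero scheme of a section of $U^\vee(m)$ for all $t\neq0$, then so is $Z_0$.}

\pf By $(6.1)$, every limit of $U^\vee(m)$ is isomorphic to it. Its determinant
$\cO(2m+1)$ is ample, so $(1.3)$ applies.

\end{document}
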